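\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Gk}{\mathcal G_k}
\newcommand{\tr}{\operatorname{tr}}

\title{List $3$-colouring graphs without large creatures and skinny ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k$, we give a polynomial-time algorithm for list $3$-colouring graphs that have no $k$-creature and no $k$-skinny ladder as an induced minor. Rz\k{a}\.zewski asked whether this problem is polynomial on every class with polynomially many minimal separators. Our result gives a positive answer for, among others, all such classes that are defined by finitely many forbidden induced subgraphs. For the remaining classes we lower the known running time from $n^{O(\log^5 n)}$ to $n^{O(\log^3 n)}$, and to $n^{O(\log n)}$ if some creature is excluded.
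\end{abstract}

\section{Introduction}

In the \emph{list $3$-colouring problem}, each vertex of a graph has a list of colours from $\{1,2,3\}$, and we look for a proper colouring that respects the lists. The problem is NP-complete, and much work has gone into finding the induced structures whose absence makes it tractable.

If a single induced subgraph $H$ is forbidden, the problem stays NP-complete unless $H$ is a disjoint union of paths~\cite{Holyer,KL}. It is polynomial for $P_7$-free graphs~\cite{Bonomo} and quasi-polynomial for $P_t$-free graphs, for every $t$~\cite{PPR}. For odd $t\ge 9$, Rojas and Stein~\cite{RS} gave a polynomial-time algorithm for $3$-colouring $P_t$-free graphs of odd girth at least $t-2$. Their algorithm colours a bounded set of vertices in all possible ways and updates the lists of the others. Like most polynomial algorithms in the area, it rests on a detailed analysis of one particular class.

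For maximum weight independent set and many related problems, a single principle replaces many such analyses. Call a class \emph{tame} if its $n$-vertex graphs have $n^{O(1)}$ minimal separators. These problems are polynomial on every tame class~\cite{BT1,BT2,FTV}. Rz\k{a}\.zewski~\cite{Rz} asked whether the same is true of list $3$-colouring, and gave an algorithm with running time $n^{O(\log^5 n)}$. Earlier, time $n^{O(\log n)}$ had been achieved for circle graphs~\cite{AGLS}, which are tame.

A general criterion for tameness involves two structures. A \emph{$k$-creature} in a graph consists of disjoint vertex sets $A$, $X=\{x_1,\dots,x_k\}$, $Y=\{y_1,\dots,y_k\}$ and $B$ such that
\begin{itemize}
\item $A$ and $B$ induce connected subgraphs, every $x_i$ has a neighbour in $A$, and every $y_i$ has a neighbour in $B$;
\item there are no edges between $A$ and $Y\cup B$, and none between $B$ and $X$; and
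\item $x_iy_j$ is an edge if and only if $i=j$.
\end{itemize}
The \emph{$k$-skinny ladder} consists of two paths $p_1\dots p_k$ and $q_1\dots q_k$ and of vertices $r_1,\dots,r_k$, where $r_i$ is adjacent to $p_i$ and $q_i$ only. Let $\Gk$ be the class of graphs that have no $k$-creature and no $k$-skinny ladder as an induced minor. Gartland and Lokshtanov~\cite{GL1} conjectured that $\Gk$ is tame, and Gajarsk\'y et al.~\cite{Gaj} proved it. Graphs in $\Gk$ may contain arbitrarily long induced paths and cycles, as well as large wheels and large complete bipartite subgraphs.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $k$, there is a polynomial-time algorithm that solves list $3$-colouring on $\Gk$. If each vertex has a cost for each colour, the algorithm finds a list colouring of minimum total cost, whenever a list colouring exists.
\end{theorem}

A class defined by finitely many forbidden induced subgraphs either lies in some $\Gk$ or contains graphs with exponentially many minimal separators~\cite{GL1,Gaj}. This gives:

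\begin{corollary}\label{cor:finite}
List $3$-colouring is polynomial on every tame class that is defined by finitely many forbidden induced subgraphs.
\end{corollary}

Theorem~\ref{thm:main} also covers chordal bipartite graphs, about which Huang, Johnson and Paulusma asked in~\cite{HJP}. Indeed, the $2$-skinny ladder is a $6$-cycle, and a $2$-creature in a triangle-free graph gives an induced cycle of length at least $5$, so these graphs lie in $\mathcal G_2$. List $4$-colouring is NP-hard on them~\cite{HJP}, so the theorem does not extend to four colours unless $\mathrm{P}=\mathrm{NP}$.

We do not answer Rz\k{a}\.zewski's question in full. Some tame classes, such as circle graphs, contain all skinny ladders, and for these our method gives only the following improvement of~\cite{Rz}.

\begin{theorem}\label{thm:quasi}
On every tame class, list $3$-colouring can be solved in time $n^{O(\log^3 n)}$. If the class also has no $k$-creature, for some $k$, it can be solved in time $n^{O(\log n)}$.
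\end{theorem}

Section~\ref{sec:over} outlines the proof, and Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:algo} we derive Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:sep} and~\ref{sec:split}. Section~\ref{sec:ladders} adapts the proof to graphs with skinny ladders. The running times are analysed in Section~\ref{sec:time}.

\section{Overview of the proof}\label{sec:over}

We replace the guess of the colour of one vertex by a more general guess, called a \emph{hint}. A hint says that some colour does not occur on a certain set, which is described by minimal separators. In a tame class there are only polynomially many hints, so we can afford any bounded number of them. The idea of guessing minimal separators that avoid a colour is from~\cite{Rz}, where the number of guesses grows with $n$. Three steps allow us to keep it bounded.

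First, we separate two connected sets. We let them grow in turns, and each set absorbs a vertex only if that vertex sees at most one colour in the neighbourhood of the other set. The process may be long, but boundedly many hints recover the colours on the separator where it stops. This is the only step that needs the exclusion of skinny ladders.

Second, we show that every bramble is met by boundedly many minimal separators whose colours can be recovered, together with boundedly many vertices. For this we compare three tree decompositions, one for each colour class.

Third, we show that a recursion on such separators can forget the old ones. If two different parts of a region both needed many old separators to describe their boundaries, there would be a large creature. So every region that we meet is described by boundedly many separators and hints, and dynamic programming applies. This step is modelled on the boundary control in the treewidth algorithm of Robertson and Seymour~\cite{GM13}.

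\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Throughout, $G$ is a connected graph on $n\ge2$ vertices, and $k\ge 2$. For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N[U]=U\cup N(U)$. A set is \emph{connected} if it is non-empty and induces a connected subgraph. Components are identified with their vertex sets. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A set $S$ \emph{separates} two connected sets if they lie in different components of $G-S$.

A component $C$ of $G-S$ is \emph{full} if $N(C)=S$, and $S$ is a \emph{minimal separator} if it has at least two full components. Any set that separates two connected sets contains a minimal separator that does so. Let $\mu$ be one more than the number of minimal separators of $G$. A \emph{potential maximal clique} is a maximal clique of some minimal chordal completion of $G$. We use the following known results.

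\begin{theorem}\label{thm:facts}
\begin{enumerate}[(a)]
\item All minimal separators and all potential maximal cliques of $G$ can be listed in time $(n\mu)^{O(1)}$ \emph{\cite{BBC,BT2}}.
\item If $\Omega$ is a potential maximal clique and $A$ is a component of $G-\Omega$, then $N(A)$ is a minimal separator \emph{\cite{BT1}}.
\item For every stable set $I$, there is a tree decomposition of $G$ whose bags are potential maximal cliques with at most one vertex in $I$ \emph{\cite{FV,LVV}}.
\item Deleting vertices does not increase the number of minimal separators, and a graph with a $k$-creature has at least $2^k$ of them \emph{(see \cite{GL1,Rz})}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GL1,Gaj}]\label{thm:GL}
The class $\Gk$ is tame. Moreover, there is $\zeta=\zeta(k)$ such that every minimal separator of a graph in $\Gk$ is contained in $N[Z]$ for some set $Z$ of at most $\zeta$ vertices.
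\end{theorem}

The next statement is a special case of a theorem of Ding, Seymour and Winkler. That theorem was applied to list colouring in~\cite{CHS}.

\begin{theorem}[\cite{DSW}]\label{thm:DSW}
Let $\mathcal H$ be a family of non-empty, pairwise intersecting finite sets, and let $\lambda\ge3$. Suppose there are no $H_1,\dots,H_\lambda\in\mathcal H$ such that, for all $i<j$, some element lies in $H_i$ and $H_j$ and in no other $H_l$. Then some set of $O(\lambda^5)$ elements meets every member of $\mathcal H$.
\end{theorem}

\subsection{Palettes, updates and hints}

Following~\cite{RS}, a \emph{palette} assigns a subset of $\{1,2,3\}$ to each vertex. A vertex is \emph{coloured} if its list has size one. To \emph{update} a palette, we delete the colour of each coloured vertex from the lists of its neighbours, and repeat until nothing changes.

A set is \emph{basic} if it is empty, a singleton, a potential maximal clique, or the intersection of two minimal separators. A \emph{hint} is a pair $(W\setminus W',i)$, where $W,W'$ are basic and $i$ is a colour. To \emph{apply} a set of hints, we start with full lists, delete $i$ from all lists in $U$ for each hint $(U,i)$, and update.

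Fix a proper $3$-colouring $c$ of $G$. The hint $(U,i)$ is \emph{true} if no vertex of $U$ has colour $i$ under $c$. Applying true hints never deletes $c(v)$ from the list of $v$.

\begin{defn}
A vertex set is \emph{$m$-determined} if all its vertices are coloured after applying some set of at most $m$ true hints.
\end{defn}

Subsets of $m$-determined sets are $m$-determined, and the union of an $m$-determined and an $m'$-determined set is $(m+m')$-determined. A monochromatic difference of two basic sets is $2$-determined. In particular, so is every single vertex.

For anticomplete connected sets $A,B$ and for $U\subseteq N(B)\setminus N(A)$, let $\tr(A,B,U)$ be the set of vertices in $N(A)\setminus N(B)$ that have a neighbour in $U$.

\begin{lemma}\label{lem:trace}
The set $N(A)\cap N(B)$ is basic, and $\tr(A,B,U)$ is a difference of two basic sets.
\end{lemma}

\begin{proof}
Let $B'$ be the component of $G-N[A]$ that contains $B$, and let $S=N(B')$. Then $N(A)\cap N(B)\subseteq S\subseteq N(A)$. Both $B'$ and the component of $G-S$ containing $A$ are full, so $S$ is a minimal separator. By symmetry, there is a minimal separator $S'$ with $N(A)\cap N(B)\subseteq S'\subseteq N(B)$. Hence $N(A)\cap N(B)=S\cap S'$.

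The set $B\cup U$ is connected and anticomplete to $A$. So the second statement follows from
\[\tr(A,B,U)=\big(N(A)\cap N(B\cup U)\big)\setminus\big(N(A)\cap N(B)\big).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:two}
Let $A,B$ be anticomplete connected sets, and suppose that some true hints colour $N(A)\cap N(B)$. Then three more true hints suffice to colour every vertex of $N(A)$ that has neighbours of two different colours in $N(B)$.
\end{lemma}

\begin{proof}
Let $U_i$ be the set of vertices of colour $i$ in $N(B)\setminus N(A)$. We add the true hints $(\tr(A,B,U_i),i)$ for $i=1,2,3$. Suppose that $v\in N(A)\setminus N(B)$ has a neighbour $h\in N(B)$ of colour $i$. If $h\in U_i$, then a new hint deletes $i$ from the list of $v$. Otherwise $h\in N(A)\cap N(B)$ is coloured, and updating deletes $i$. This happens for two colours, so $v$ is coloured.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:algo}

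Let $s\ge1$. We call $(G,c)$ \emph{$s$-separable} if the following holds for every $m$ and all anticomplete connected sets $A,B$: if $N(A)\cap N(B)$ is $m$-determined, then some $(m+s)$-determined minimal separator separates $A$ and $B$.

\begin{lemma}\label{lem:sep}
If $G\in\Gk$, then $(G,c)$ is $(33\zeta+3)$-separable for every proper $3$-colouring $c$.
\end{lemma}

Given an $s$-separable pair $(G,c)$, a \emph{wall} is a singleton or an $(s+11)$-determined minimal separator. An \emph{$r$-cell} is a component of $G-T$, where $T$ is a union of at most $r$ walls.

\begin{lemma}\label{lem:split}
For every $k$ there is $r=O(k^5)$ with the following property. Suppose that $G$ has no $k$-creature and $(G,c)$ is $s$-separable. Then for every $r$-cell $C$ there is a union $T$ of at most $r$ walls such that $T\cap C\ne\emptyset$ and every component of $G[C\setminus T]$ is an $r$-cell.
\end{lemma}

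The second lemma yields the algorithm.

\begin{proposition}\label{prop:algo}
Suppose that $G$ has no $k$-creature and that $(G,c)$ is $s$-separable for every proper $3$-colouring $c$. Given $k$, $s$, lists and costs, we can find a cheapest list colouring of $G$, or decide that there is none, in time $(n\mu)^{O(k^5s)}$.
\end{proposition}

\begin{proof}
Take $r$ from Lemma~\ref{lem:split}. Let $\mathcal F$ consist of all pairs $(T,\psi)$ such that
\begin{itemize}
\item $T$ is a union of at most $r$ sets, each a singleton or a minimal separator; and
\item some set of at most $r(s+11)$ hints colours all of $T$ and leaves no list empty, and $\psi$ is the resulting colouring of $T$.
\end{itemize}
A \emph{state} is a pair $(C,\psi|_{N(C)})$, where $(T,\psi)\in\mathcal F$ and $C$ is a component of $G-T$.

We compute a value $f(C,\varphi)$ for each state, in order of increasing $|C|$. Call $(T,\psi)\in\mathcal F$ \emph{admissible} for $(C,\varphi)$ if
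\begin{enumerate}[(i)]
\item $T\cap C\neq\emptyset$, and $\psi$ respects the lists on $T\cap C$;
\item the colouring $\varphi'=\varphi\cup\psi|_{T\cap C}$ is proper; and
\item $(E,\varphi'|_{N(E)})$ is a state for every component $E$ of $G[C\setminus T]$.
\end{enumerate}
Let $f(C,\varphi)$ be the minimum, over all admissible pairs, of the cost of $\psi$ on $T\cap C$ plus $\sum_E f(E,\varphi'|_{N(E)})$. If no pair is admissible, the value is $\infty$.

By induction, every finite value $f(C,\varphi)$ is the cost of a list colouring of $G[C]$ that is compatible with $\varphi$. We store such a colouring.

Conversely, let $c$ be a list colouring of $G$. Then $(T,c|_T)\in\mathcal F$ for every union $T$ of at most $r$ walls. Hence $(C,c|_{N(C)})$ is a state for every $r$-cell $C$, and Lemma~\ref{lem:split} provides an admissible pair for it that agrees with $c$ and splits $C$ into $r$-cells. By induction, $f(C,c|_{N(C)})$ is at most the cost of $c$ on $C$.

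Since $V(G)$ is an $r$-cell, the state $(V(G),\emptyset)$ gives the answer. The running time is verified in Section~\ref{sec:time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat each component of the input separately. By Theorem~\ref{thm:GL}, $\mu$ is polynomial in $n$. By Lemma~\ref{lem:sep}, Proposition~\ref{prop:algo} applies with a value of $s$ that depends only on $k$.
\end{proof}

\section{The proof of Lemma~\ref{lem:sep}}\label{sec:sep}

Let $A_0,B_0$ be anticomplete connected sets, and fix $m$ true hints that colour $N(A_0)\cap N(B_0)$. We call these the \emph{initial} hints.

We define pairs $(A_t,B_t)$ for $t\ge1$. If $t$ is odd, put $B_t=B_{t-1}$, and obtain $A_t$ from $A_{t-1}$ by adding every vertex of $N(A_{t-1})\setminus N(B_{t-1})$ that has neighbours of at most one colour in $N(B_{t-1})$. If $t$ is even, do the same with the roles of the two sides exchanged.

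The two sets stay connected and anticomplete, and they eventually stabilise at a pair $(A^*,B^*)$. Put $K=N(A^*)\cap N(B^*)$. The process depends on $c$ and is used only in the analysis.

\begin{claim}\label{cl:anchor}
For every $z\in A^*\cup B^*$, the initial hints and at most $11$ further true hints colour $N(z)\cap K$.
\end{claim}

\begin{proof}
We treat $z\in A^*$; the argument for $B^*$ is the same. Let $t$ be minimal with $z\in A_t$. Let $t'\in\{t+1,t+2\}$ be the first step after $t$ in which it is the turn of the side of $z$. Put $B'=B_{t'-1}$.

First we colour $N(z)\cap N(B_t)$. If $t=0$, the initial hints do this. Otherwise the set is monochromatic, because $z$ was added in step $t$. It is basic by Lemma~\ref{lem:trace}, so two hints suffice.

Next we colour the rest of $N(z)\cap N(B')$. Any vertex of $B'\setminus B_t$ was added in step $t+1$, so it has neighbours of at most one colour in $N(A_t)$. Its neighbours in $N(z)$ all lie in $N(A_t)$, because it has no neighbour in $A_t$. Let $U_i$ be the set of vertices of $B'\setminus B_t$ with a neighbour of colour $i$ in $N(z)$. Then all vertices of $\tr(\{z\},B_t,U_i)$ have colour $i$. These three sets cover $(N(z)\cap N(B'))\setminus N(B_t)$, and six hints colour them.

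Finally, let $v\in (N(z)\cap K)\setminus N(B')$. Since $v\notin A^*$, we have $v\in N(A_{t'-1})\setminus N(B_{t'-1})$, and $v$ was not added in step $t'$. So $v$ has neighbours of two different colours in $N(B')$. Lemma~\ref{lem:two}, applied to $\{z\}$ and $B'$, colours all such vertices with three more hints.
\end{proof}

Let $K_i$ be the set of vertices of colour $i$ in $K$. If $K_i$ is non-empty, it is a minimal separator of $G[A^*\cup K_i\cup B^*]$, and this graph lies in $\Gk$. By Theorem~\ref{thm:GL}, there is a set $Z_i\subseteq A^*\cup K_i\cup B^*$ of size at most $\zeta$ with $K_i\subseteq N[Z_i]$.

We apply Claim~\ref{cl:anchor} to each vertex of $Z_i\setminus K_i$. A vertex of $Z_i\cap K_i$ has no neighbour in $K_i$, and we colour it with two hints. Doing this for $i=1,2,3$ shows that $K$ is $(m+33\zeta)$-determined.

As the process has stabilised, every vertex of $N(A^*)\setminus K$ has neighbours of two different colours in $N(B^*)$. By Lemma~\ref{lem:two}, the set $N(A^*)$ is $(m+33\zeta+3)$-determined. It separates $A_0$ and $B_0$, so it contains a minimal separator that does so. This proves Lemma~\ref{lem:sep}.\qed

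\section{The proof of Lemma~\ref{lem:split}}\label{sec:split}

In this section, $G$ has no $k$-creature and $(G,c)$ is $s$-separable. Skinny ladders play no role.

\subsection{Brambles and neighbourhoods}

Here a \emph{bramble} is a non-empty family of pairwise intersecting connected sets. A set $T$ \emph{hits} a bramble if it meets every member. A component of $G-T$ is \emph{big} if it contains a member, so at most one component is big. In any tree decomposition, some bag hits the bramble, by the Helly property of subtrees.

Gartland and Lokshtanov~\cite{GL2} proved the following lemma for balanced separators. We include a proof for brambles.

\begin{lemma}\label{lem:dom}
For every bramble in a graph $H$ without a $k$-creature, there is a set $D$ of at most $2k$ vertices such that $N[D]$ hits the bramble.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Order its vertices as $v_1,v_2,\dots$ by non-decreasing distance from $v_1$. Let $L_e$ be the set of vertices at distance $e$ from $v_1$, and let $V_j=\{v_1,\dots,v_j\}$. We are done if $N[v_1]$ hits the bramble. Otherwise, let $j$ be maximal such that $H-N[V_j]$ has a big component $C$, and let $v_j\in L_d$.

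Since $L_0\cup\dots\cup L_d\subseteq N[V_j]$, we have $N(C)\subseteq (L_d\cup L_{d+1})\setminus V_j$. For $e\in\{d,d+1\}$, every vertex of $N(C)\cap L_e$ has a neighbour in $V_j\cap L_{e-1}$. Let $D_e\subseteq V_j\cap L_{e-1}$ be minimal such that $N(C)\cap L_e\subseteq N(D_e)$. By minimality, each vertex of $D_e$ has a neighbour in $N(C)\cap L_e$ that is adjacent to no other vertex of $D_e$.

If $|D_e|\ge k$, then $e\ge2$. In that case $k$ vertices of $D_e$ and their private neighbours form a $k$-creature with $A=L_0\cup\dots\cup L_{e-2}$ and $B=C$. So $|D_e|<k$.

Put $D=D_d\cup D_{d+1}\cup\{v_{j+1}\}$. A member of the bramble that avoids $N[D]$ avoids $N(C)$ and meets $C$, so it lies in $C$. It therefore avoids $N[V_{j+1}]$, contrary to the choice of $j$.
\end{proof}

\subsection{Hitting a bramble with walls}

Fix a bramble in $G$. Call a vertex $x$ \emph{detachable} if there is a wall $W_x$, not containing $x$, such that the component of $G-W_x$ containing $x$ is not big.

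\begin{claim}\label{cl:finish}
If $T_0$ contains all vertices that are not detachable, then $T_0$ and at most $2k$ walls together hit the bramble.
\end{claim}

\begin{proof}
We may assume that some members avoid $T_0$. They form a bramble in $G-T_0$, to which we apply Lemma~\ref{lem:dom}. All vertices of the resulting set $D$ are detachable.

Suppose that a member $E$ avoids $T_0$ and all walls $W_x$ with $x\in D$. Then $E$ meets $N[x]$ for some $x\in D$. So $E\cup\{x\}$ is connected and avoids $W_x$, and $x$ lies in the big component of $G-W_x$. This contradicts the choice of $W_x$.
\end{proof}

\begin{claim}\label{cl:core}
There is a $9$-determined set $K$ such that every vertex outside $K$ is detachable.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:facts}(c), for each colour $i$ there is a potential maximal clique $\Omega_i$ that hits the bramble and has at most one vertex of colour $i$. We use two hints to colour this vertex, if it exists, and one hint to delete $i$ from the lists of the other vertices of $\Omega_i$. These at most nine hints colour the set $K$ of vertices that lie in at least two of $\Omega_1,\Omega_2,\Omega_3$.

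Let $x\notin K$. There is a colour $j\ne c(x)$ with $x\notin\Omega_j$. Let $A$ be the component of $G-\Omega_j$ that contains $x$. By Theorem~\ref{thm:facts}(b), $N(A)$ has a full component $B\neq A$. The sets $\{x\}$ and $B$ are anticomplete, and their common neighbours lie in $N(x)\cap\Omega_j$. The nine hints, together with two hints that colour $x$, colour all of these common neighbours. As $(G,c)$ is $s$-separable, some wall $W_x$ separates $\{x\}$ and $B$.

Every vertex of $N(A)$ has a neighbour in $B$. So the component of $G-W_x$ containing $x$ avoids $N(A)$, and hence lies in $A$. It misses $\Omega_j$, so it is not big.
\end{proof}

\begin{lemma}\label{lem:hit}
Every bramble in $G$ is hit by
\begin{enumerate}[(a)]
\item a $(9+2k(s+11))$-determined set; and by
\item a union of at most $p$ walls, where $p=O(k^5)$ depends only on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K$ from Claim~\ref{cl:core}. Part (a) is Claim~\ref{cl:finish} with $T_0=K$.

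For (b), let $U$ be the set of non-detachable vertices of one fixed colour. By Claim~\ref{cl:finish}, it suffices to cover $U$ with $O(k^5)$ walls. Singletons are walls, so we may assume that $|U|\ge2$.

Any two vertices of $U$ have a common neighbour outside $K$. Otherwise their common neighbourhood is $9$-determined, so some wall separates them, and one of them is detachable. Thus the sets $N(u)\setminus K$, for $u\in U$, are non-empty and pairwise intersect.

We check the hypothesis of Theorem~\ref{thm:DSW} with $\lambda=6k$. Suppose that $u_1,\dots,u_{6k}\in U$, and that for all $i<j$ some vertex $w_{ij}$ is adjacent to $u_i$ and $u_j$ and to no other $u_l$. Only two colours occur on the vertices $w_{ij}$. So for each $j\ge4$, two of $w_{1j},w_{2j},w_{3j}$ have the same colour. There are six choices for the pair and the colour, and $6k-3>6(k-1)$. After renaming, there is therefore a set $J\subseteq\{4,\dots,6k\}$ of size $k$ such that all $w_{1j}$ and $w_{2j}$ with $j\in J$ have one colour. Then
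\[A=\{u_1\},\quad X=\{w_{1j}:j\in J\},\quad Y=\{u_j:j\in J\},\quad B=\{u_2\}\cup\{w_{2j}:j\in J\}\]
form a $k$-creature, a contradiction.

By Theorem~\ref{thm:DSW}, there is a set $Z$ of $O(k^5)$ vertices outside $K$ such that every $u\in U$ has a neighbour $z\in Z$. This neighbour is detachable. If $u\notin W_z$, then $u$ and $z$ lie in the same component of $G-W_z$, and $u$ is detachable too. So the walls $W_z$ with $z\in Z$ cover $U$.
\end{proof}

\subsection{Splitting a cell}

Take $p$ from Lemma~\ref{lem:hit}, and put $q=2p+1$ and $r=2q+k$. Let $C$ be a component of $G-(W_1\cup\dots\cup W_\ell)$, where the $W_j$ are walls and $\ell\le r$.

If $T$ is a vertex set and $E$ is a component of $G[C\setminus T]$, then $N(E)\setminus T$ is disjoint from $C$ and contained in $W_1\cup\dots\cup W_\ell$. Call $E$ \emph{heavy for $T$} if more than $r-q$ of the walls $W_j$ are needed to cover $N(E)\setminus T$.

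Suppose that $T\subseteq T'$ and that $E'$ is heavy for $T'$. The component $E$ of $G[C\setminus T]$ that contains $E'$ satisfies $N(E')\setminus T'\subseteq N(E)\setminus T$. Hence
\begin{equation}\label{eq:mono}
\text{if $T\subseteq T'$, then every set that is heavy for $T'$ lies in a set that is heavy for $T$.}
\end{equation}

\begin{claim}\label{cl:unique}
All sets that are heavy for $T$ lie in the same component of $G-T$.
\end{claim}

\begin{proof}
Suppose that $E_1,E_2$ are heavy and lie in different components of $G-T$. For $a=1,2$, let $J_a$ be a minimal set of indices whose walls cover $N(E_a)\setminus T$. Then $|J_1\cap J_2|>r-2q=k$. Let $J\subseteq J_1\cap J_2$ have size $k$.

By minimality, for each $j\in J$ there are vertices $x_j\in N(E_1)\setminus T$ and $y_j\in N(E_2)\setminus T$ that lie in $W_j$ and in no $W_i$ with $i\in J\setminus\{j\}$. The sets $E_1\cup\{x_j:j\in J\}$ and $E_2\cup\{y_j:j\in J\}$ lie in different components of $G-T$, so they are anticomplete. In particular $W_j$ is not a singleton, and so it is a minimal separator.

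Let $D_j$ be a full component of $G-W_j$ that does not contain $C$. For $i\in J\setminus\{j\}$, the vertex $x_i$ lies outside $W_j$ and has a neighbour in $C$. Therefore
\begin{equation}\label{eq:anti}
\text{$D_j$ is anticomplete to $C\cup\{x_i:i\in J\setminus\{j\}\}$.}
\end{equation}
Let $P_j$ be a shortest path from $x_j$ to $y_j$ with interior in $D_j$. Its second vertex $d_j$ lies in $D_j$, and it is the only neighbour of $x_j$ on $P_j$. Put
\[A=E_1,\quad X=\{x_j:j\in J\},\quad Y=\{d_j:j\in J\},\quad B=E_2\cup\bigcup_{j\in J}\big(V(P_j)\setminus\{x_j,d_j\}\big).\]
The set $B$ is connected and contains a neighbour of every $d_j$. By~\eqref{eq:anti}, $A$ is anticomplete to $Y\cup B$, the set $B$ is anticomplete to $X$, and $x_id_j$ is an edge only for $i=j$. Every vertex of $Y$ has a neighbour in $X$, so $Y\cap B=\emptyset$. We have found a $k$-creature, a contradiction.
\end{proof}

\begin{claim}\label{cl:light}
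There is a union $T$ of at most $2p$ walls for which no set is heavy.
\end{claim}

\begin{proof}
Suppose not. For every union $T$ of at most $2p$ walls, let $\beta(T)$ be the component of $G-T$ given by Claim~\ref{cl:unique}. If $T$ and $T'$ are unions of at most $p$ walls each, then by~\eqref{eq:mono}, a set that is heavy for $T\cup T'$ lies in both $\beta(T)$ and $\beta(T')$.

So the sets $\beta(T)$, where $T$ ranges over the unions of at most $p$ walls, form a bramble. By Lemma~\ref{lem:hit}(b), one such union $T$ hits this bramble. But $T$ is disjoint from $\beta(T)$, a contradiction.
\end{proof}

Take $T$ from Claim~\ref{cl:light} and add one vertex of $C$ to it. Now $T$ is a union of at most $q$ walls, and by~\eqref{eq:mono} there is still no heavy set. So for every component $E$ of $G[C\setminus T]$, the set $N(E)$ is covered by $T$ and at most $r-q$ of the walls $W_j$. All these walls avoid $E$, so $E$ is an $r$-cell. This proves Lemma~\ref{lem:split}.\qed

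\section{Adjustments for graphs with large skinny ladders}\label{sec:ladders}

Outside $\Gk$ we replace Lemma~\ref{lem:sep} by a weaker bound that holds for all graphs. It is Rz\k{a}\.zewski's separation theorem~\cite{Rz}, and we follow his argument to obtain it in terms of hints.

\begin{lemma}\label{lem:log}
Every pair $(G,c)$ is $s$-separable for $s=12(\lfloor\log_2 n\rfloor+1)$.
\end{lemma}

\begin{proof}
Let $A,B$ be anticomplete connected sets, and put $X=N(A)\setminus N(B)$ and $Y=N(B)\setminus N(A)$. We first show that
\begin{equation}\label{eq:edges}
\text{six true hints colour at least one end of every edge between $X$ and $Y$.}
\end{equation}
Let $X_i=\tr(A,B,Y\cap c^{-1}(i))$ and $Y_i=\tr(B,A,X\setminus X_i)$. The hints $(X_i,i)$ and $(Y_i,i)$ are true. For every colour $i$ and every edge $xy$ with $x\in X$ and $y\in Y$, we have $x\in X_i$ or $y\in Y_i$. So one of $x,y$ loses two colours, which proves~\eqref{eq:edges}.

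Now let $Z\subseteq V(G)\setminus(A\cup B)$ contain no common neighbour of $A$ and $B$, and suppose that $|Z|<2^h$. We show by induction on $h$ that some $12h$-determined subset of $Z$ meets every $A$--$B$ path with interior in $Z$. The lemma follows by taking $Z$ as large as possible. For $h=0$ there is no such path.

Put $B_0=B$ and $Z_0=Z$. For $j=1,2$, apply~\eqref{eq:edges} to $A$ and $B_{j-1}$, and let $Q_j$ be the set of vertices of $Z_{j-1}$ that are coloured. Define
\[B_j=B_{j-1}\cup\big((N(B_{j-1})\cap Z_{j-1})\setminus Q_j\big),\qquad Z_j=Z_{j-1}\setminus(Q_j\cup B_j).\]
Then $B_j$ is connected and anticomplete to $A$, and $Z_j$ is anticomplete to $B_{j-1}$. By~\eqref{eq:edges}, $Z_j$ contains no common neighbour of $A$ and $B_j$.

Let $A'$ be the component of $G[A\cup Z_2]$ that contains $A$. Put $Z'=A'\setminus A$ and $Z''=Z\setminus(Q_1\cup Q_2\cup A')$. The set $A'$ is anticomplete to $B_1$, and $B_1$ contains all neighbours of $B$ in $Z''$. So $Z''$ contains no common neighbour of $A'$ and $B$.

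Every $A$--$B$ path with interior in $Z\setminus(Q_1\cup Q_2)$ contains an $A$--$B_2$ path with interior in $Z'$. It also contains an $A'$--$B$ path with interior in $Z''$. The sets $Z'$ and $Z''$ are disjoint, so one of them has fewer than $2^{h-1}$ vertices. We apply induction to $(A,B_2,Z')$ or to $(A',B,Z'')$ accordingly, and add $Q_1\cup Q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
If the class has no $k$-creature, Lemma~\ref{lem:log} and Proposition~\ref{prop:algo} give the running time $(n\mu)^{O(k^5\log n)}=n^{O(\log n)}$.

In general, Theorem~\ref{thm:facts}(d) shows that $G$ has no $k$-creature for some $k=O(\log\mu)$. The connected sets with more than $n/2$ vertices form a bramble. So by Lemmas~\ref{lem:log} and~\ref{lem:hit}(a), for every list colouring there are $O(k\log n)$ true hints after which every component of the uncoloured vertices has at most $n/2$ vertices.

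We try all sets of this many hints, starting from the given lists. Whenever no list becomes empty and all uncoloured components are this small, we solve those components recursively with the updated lists. The instance has a list colouring if and only if, for some set of hints, all these components have one. The running time is computed below.
\end{proof}

\section{The overall complexity of the algorithms}\label{sec:time}

{\bf Listing the hints.} By Theorem~\ref{thm:facts}(a), there are $(n\mu)^{O(1)}$ basic sets and hints, and they can be listed within the same bound. Applying a set of hints takes polynomial time.

\smallskip
{\bf The dynamic programme.} A member of $\mathcal F$ is given by at most $r$ sets and at most $r(s+11)$ hints. So $|\mathcal F|\le(n\mu)^{O(rs)}$, and there are at most $n|\mathcal F|$ states. For each state we examine every member of $\mathcal F$. Since $r=O(k^5)$, the total time is $(n\mu)^{O(k^5s)}$, as stated in Proposition~\ref{prop:algo}. On $\Gk$ this is polynomial in $n$, with an exponent that depends only on $k$.

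\smallskip
{\bf The recursion for arbitrary tame classes.} By Theorem~\ref{thm:facts}(d), the bounds $\mu$ and $k$ remain valid in all recursive calls. Each call makes $(n\mu)^{O(k\log n)}$ further calls, and the depth of the recursion is $O(\log n)$. The total time is $(n\mu)^{O(\log\mu\,\log^2 n)}$, which is $n^{O(\log^3 n)}$ on a tame class.

\end{document}
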